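\documentclass[a4paper,UKenglish]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Scanning $S$-adic words with a single pointer}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{$S$-adic words, B\"uchi automata, substitutions}

\usepackage{mathtools}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\move}[2]{\xrightarrow{\,#1\,\mid\,#2\,}}

\begin{document}

\maketitle

\begin{abstract}
A sequence $(\sigma_n)_{n\in\nat}$ of substitutions directs an infinite word $\alpha_0$ if there are infinite words $\alpha_1,\alpha_2,\ldots$ with $\alpha_n=\sigma_n(\alpha_{n+1})$ for every $n$.
Berth\'e, Karimov and Vahanwala proved that the sequences directing some word of a given $\omega$-regular language form an effectively $\omega$-regular set.
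We give a short proof of their theorem, for arbitrary and possibly infinite sets of substitutions.
We show that the directed words are exactly the infinite outputs of a device that has two rules and remembers only a letter and a set of letters.
The required automaton is then obtained by a single product construction.
For a finite set of substitutions and a language given by a B\"uchi automaton, the proof uses no auxiliary theorem, and yields an automaton of singly exponential size.
\end{abstract}

\section{Introduction}

B\"uchi's work on monadic second-order logic \cite{buchi} reduces questions about a fixed infinite word to the question of which automata accept it.
Elgot and Rabin \cite{elgot-rabin} solved the latter for several arithmetically defined words, and Carton and Thomas \cite{carton-thomas} solved it for morphic words, which arise from iterating one substitution.
Many families of interest, most prominently the Sturmian words, require a different substitution at each step.
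They are described by \emph{directive sequences} over a set $S$ of substitutions, and are called \emph{$S$-adic}.
For such a family one would like to know which directive sequences lead to a word in a given $\omega$-regular language~$L$.

B\'eaur and Hellouin de Menibus \cite{beaur} answered this question for finite $S$ and closed $L$, by an argument based on compactness.
Berth\'e, Karimov and Vahanwala \cite{bkv} answered it in general.
They sort all substitutions into a finite set $\Xi_L$ of classes, and construct an automaton that reads the classes of the terms of a sequence $s$ and accepts precisely when $s$ directs a word of~$L$.
Their proof has several layers.
Directed words are first factorised into finitely or infinitely many \emph{congenial} words.
A composition law on $\Xi_L$ is then established, and used to build, for each element $x$ of an $\omega$-semigroup recognising $L$, an automaton detecting congenial words of value~$x$.
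Finally, these automata are projected and combined according to which sets of values generate a sub-$\omega$-semigroup containing an accepting element.

In this paper we prove the same theorem without the factorisation, the composition law, or the final combination of automata.
The idea is to follow one position, the \emph{pointer}, through the words $\alpha_0,\alpha_1,\ldots$ that witness that $\alpha_0$ is directed.
At each step the pointer either stays where it is or shifts one place to the right.
It may leave a letter behind only if that letter is desubstituted to a single letter at every later step.
The letters left behind therefore never interact, and it is enough to remember which of them occur.

\subsection*{Outline and contributions of the paper}

Sec.~\ref{sec:prelims} fixes definitions and recalls how an automaton can read a word block by block.
Sec.~\ref{sec:structure} contains our contribution: the notion of a \emph{scan}, and the fact that the words directed by $s$ are the infinite outputs of its scans (Thm.~\ref{thm:scan}).
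In Sec.~\ref{sec:equivalence} we check that the class of a substitution contains all that a scan needs to know about it.
Sec.~\ref{sec:main} derives the following two results of \cite{bkv} from one construction.
\begin{description}
\item[Directed Words] A computable automaton over $\Xi_L$ recognises the sequences that direct a word of $L$ (Thm.~\ref{thm:directed}).
\item[Generated Words] A computable automaton over $\Xi_L\times\Sigma$ recognises the congenial sequences that generate a word of $L$ (Thm.~\ref{thm:generated}).
\end{description}
For finite $S$, the construction also gives an explicit size bound and a polynomial-space algorithm (Cor.~\ref{cor:finite} and~\ref{cor:pspace}).
We do not revisit the further results of \cite{bkv} on morphic words and partial quotients.

Several of our ingredients are borrowed.
Tracking the composite of the substitutions read so far in a finite structure is common to \cite{carton-thomas,beaur,bkv}.
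A scan that never shifts is a congenial sequence, and the way we pass its output to an automaton is that of \cite{bkv}.
Letters that desubstitute to letters forever were studied by Richomme \cite[Sec.~4]{richomme} in his analysis of directed words; for a single substitution, looking at the first letter that expands is a familiar step, found for instance in \cite{beaur}.
Keeping pending obligations in a set is the usual way to remove universal branching \cite{miyano-hayashi}.
What we add is the shift rule, which lets one finite-state device produce every directed word, with no case distinction on the growth of the directive sequence.

\section{Preliminaries}
\label{sec:prelims}

Fix a finite non-empty alphabet $\Sigma$, and let $\varepsilon$ be the empty word.
Positions in a word $\alpha$ are numbered from $0$; its letter at position $j$ is $\alpha(j)$, and its prefix of length $j$ is $\alpha[0,j)$.
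We identify letters with words of length one.

\subsection{\texorpdfstring{$S$-adic words}{S-adic words}}

A \emph{substitution} is a morphism $\sigma\colon\Sigma^*\to\Sigma^*$ that sends no letter to $\varepsilon$.
It acts on infinite words letter by letter.
The set of all substitutions is $S(\Sigma)$, and composition is written as juxtaposition.
For a sequence $s=(\sigma_n)_{n\in\nat}$ over $S(\Sigma)$ we put $\sigma_{[0,n)}=\sigma_0\cdots\sigma_{n-1}$, so that $\sigma_{[0,0)}$ is the identity.

The sequence $s$ \emph{directs} $\alpha\in\Sigma^\omega$ if there are $\alpha_0,\alpha_1,\ldots\in\Sigma^\omega$ with $\alpha_0=\alpha$ and $\alpha_n=\sigma_n(\alpha_{n+1})$ for all~$n$.
Following \cite{bkv}, a sequence $(\sigma_n,b_n)_{n\in\nat}$ over $S(\Sigma)\times\Sigma$ is \emph{congenial} if $b_n$ is the first letter of $\sigma_{n+1}(b_{n+1})$ for all $n$.
In that case each word $\sigma_0\cdots\sigma_n(b_n)$ is a prefix of the next, and the sequence \emph{generates} their finite or infinite limit.

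\subsection{Automata and semigroups}

An \emph{automaton} is a nondeterministic B\"uchi automaton with acceptance on transitions.
Its transitions are tuples $(p,a,f,q)$, where $p,q$ are states, $a$ is a letter, and $f\in\{0,1\}$ is a \emph{mark}.
A run starts in an initial state, and is accepting if it sees the mark $1$ infinitely often.
To obtain accepting states instead, store the latest mark in the state; conversely, give the mark $1$ to the transitions that leave accepting states.

\begin{definition}
A \emph{presentation} of $L\subseteq\Sigma^\omega$ consists of a finite semigroup $M$, a morphism $h\colon\Sigma^+\to M$, and an automaton $\Ccal$ over the alphabet $M$ such that, for all $w_0,w_1,\ldots\in\Sigma^+$, the word $w_0w_1\cdots$ lies in $L$ if and only if $\Ccal$ accepts the sequence $(h(w_n))_{n\in\nat}$.
\end{definition}

The next lemma is standard.
Part~(b) is needed only to obtain the exact input alphabet used in \cite{bkv}.

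\begin{lemma}
\label{lem:presentation}
Let $L\subseteq\Sigma^\omega$.
\begin{itemize}
\item[(a)] From an automaton $\Acal$ for $L$ with $k$ states, we can compute a presentation in which $|M|=4^{k^2}$ and $\Ccal$ has $k$ states.
\item[(b)] If $L=h^{-1}(H)$ for a given morphism $h$ into a finite $\omega$-semigroup $(M,M_\omega)$ and a given $H\subseteq M_\omega$, we can compute $\Ccal$ such that $(M,h,\Ccal)$ is a presentation of $L$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $Q$ be the state set of $\Acal$.
Take for $M$ the subsets of $Q\times\{0,1\}\times Q$, with
\[
mm'=\{(p,\max(f,f'),r) : (p,f,q)\in m \text{ and } (q,f',r)\in m' \text{ for some } q\}.
\]
Let $h(w)$ consist of the triples $(p,f,q)$ such that $w$ labels a path of $\Acal$ from $p$ to $q$ with largest mark~$f$.
Give $\Ccal$ the states and initial states of $\Acal$, and a transition $(p,m,f,q)$ whenever $(p,f,q)\in m$.
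An accepting run of $\Acal$ on $w_0w_1\cdots$ can be cut into one of $\Ccal$ on $(h(w_n))_{n\in\nat}$, and an accepting run of $\Ccal$ on the latter can be expanded into one of $\Acal$.

(b) A language of infinite words recognised by a given finite $\omega$-semigroup is accepted by a computable automaton \cite[Thm.~7.6, Sec.~9]{perrin-pin}.
Apply this to the set of sequences over $M$ whose infinite product is in $H$, which is recognised by $(M,M_\omega)$ itself.
The resulting automaton is as required because $h$ preserves infinite products.
\end{proof}

From now on, $L$ is an $\omega$-regular language with a presentation $(M,h,\Ccal)$, and $Q$ is the state set of~$\Ccal$.
Let $G$ be the set of all morphisms $\Sigma^+\to M$.
It has $|M|^{|\Sigma|}$ elements, and $g\sigma\in G$ whenever $g\in G$ and $\sigma\in S(\Sigma)$.
To allow empty blocks, adjoin a new identity $1_M\notin M$, set $g(\varepsilon)=1_M$ for all $g\in G$, and add to $\Ccal$ the loop $(q,1_M,0,q)$ at every state~$q$.
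As these loops have mark $0$, for all $w_0,w_1,\ldots\in\Sigma^*$ we have
\begin{equation}
\label{eq:blocks}
\Ccal \text{ accepts } (h(w_n))_{n\in\nat}
\quad\Longleftrightarrow\quad
w_0w_1\cdots \text{ is infinite and belongs to } L.
\end{equation}

\section{\texorpdfstring{A structure theorem for $S$-adic words}{A structure theorem for S-adic words}}
\label{sec:structure}

A \emph{configuration} is a pair $(P,a)$ with $P\subseteq\Sigma$ and $a\in\Sigma$.
Think of $a$ as the letter under the pointer, and of $P$ as the set of letters to its left.
We write $\sigma(P)$ for the set of words $\{\sigma(b):b\in P\}$.
Thus $P\subseteq\sigma(P')$ says that every letter of $P$ is the entire image of some letter of $P'$.

\begin{definition}
\label{def:scan}
For $\sigma\in S(\Sigma)$ and $v\in\Sigma^*$, there is a \emph{move} $(P,a)\move{\sigma}{v}(P',a')$ in each of the following two cases.
\begin{description}
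\item[Stay] $\sigma(a')=av$ and $P\subseteq\sigma(P')$.
\item[Shift] $\sigma(a')=v$ and $P\cup\{a\}\subseteq\sigma(P')$.
\end{description}
A \emph{scan} of $(\sigma_n)_{n\in\nat}$ is a sequence of moves $(P_n,a_n)\move{\sigma_n}{v_n}(P_{n+1},a_{n+1})$, $n\in\nat$, with $P_0=\emptyset$.
Its \emph{output} is the finite or infinite word
\[
a_0\cdot v_0\cdot\sigma_0(v_1)\cdot\sigma_0\sigma_1(v_2)\cdots.
\]
\end{definition}

Since substitutions do not erase letters, the output is infinite exactly when infinitely many $v_n$ are non-empty.

For example, let every $\sigma_n$ be the substitution $0\mapsto0$, $1\mapsto10$.
Shifting forever with the pointer on $0$ gives the output $0^\omega$.
Shifting $k\ge 1$ times, the last time onto the letter $1$, and then staying forever gives $0^k10^\omega$.
The pointer can never shift away from $1$, because $1$ is not the image of a letter.

\begin{theorem}
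\label{thm:scan}
A sequence $s=(\sigma_n)_{n\in\nat}$ over $S(\Sigma)$ directs $\alpha\in\Sigma^\omega$ if and only if $\alpha$ is the output of a scan of $s$.
\end{theorem}
\begin{proof}
Both directions use words $x_n$, the part to the left of the pointer, that satisfy
\begin{equation}
\label{eq:step}
x_0=\varepsilon,\qquad \sigma_n(x_{n+1}a_{n+1})=x_na_nv_n \quad\text{for all } n.
\end{equation}
By induction on $n$, these equations imply
\begin{equation}
\label{eq:telescope}
\sigma_{[0,n+1)}(x_{n+1}a_{n+1})=a_0\cdot v_0\cdot\sigma_0(v_1)\cdots\sigma_{[0,n)}(v_n).
\end{equation}

Suppose first that $\alpha$ is the output of a scan.
Starting from $x_0=\varepsilon$, we choose $x_n\in P_n^*$ inductively.
The inclusion required by the $n$th move lets us pick, letter by letter, a word $x_{n+1}\in P_{n+1}^*$ whose image under $\sigma_n$ is $x_n$ if the move is a stay, and $x_na_n$ if it is a shift.
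In either case \eqref{eq:step} holds.
Put
\[
\alpha_n=x_na_n\cdot v_n\cdot\sigma_n(v_{n+1})\cdot\sigma_n\sigma_{n+1}(v_{n+2})\cdots.
\]
These words are infinite, since infinitely many $v_m$ are non-empty.
We have $\alpha_0=\alpha$, and \eqref{eq:step} gives $\sigma_n(\alpha_{n+1})=\alpha_n$.
Hence $s$ directs $\alpha$.

Conversely, suppose that $\alpha_0=\alpha$ and $\alpha_n=\sigma_n(\alpha_{n+1})$ for all $n$.
Let $k_n$ be the first position of $\alpha_{n+1}$ holding a letter whose image under $\sigma_n$ has length at least two, or $\infty$ if there is none.
Define the positions $j_n$ of the pointer by
\[
j_0=0,\qquad j_{n+1}=\min(j_n+1,\ell_n),\qquad\text{where } \ell_n=\min_{m\ge n}k_m .
\]
As $(\ell_n)_{n\in\nat}$ is non-decreasing, $j_n\le\ell_n$ for all $n$, and so $j_{n+1}\in\{j_n,j_n+1\}$.
Let $x_n=\alpha_n[0,j_n)$ and $a_n=\alpha_n(j_n)$, and let $P_n$ be the set of letters occurring in $x_n$.
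Because $j_{n+1}\le k_n$, the substitution $\sigma_n$ sends each letter of $x_{n+1}$ to a single letter, and $\sigma_n(x_{n+1})=\alpha_n[0,j_{n+1})$.
\begin{itemize}
\item If $j_{n+1}=j_n$, then $\sigma_n(x_{n+1})=x_n$, so $P_n\subseteq\sigma_n(P_{n+1})$.
Moreover, $\sigma_n(a_{n+1})$ occurs at position $j_n$ of $\alpha_n$, and hence has the form $a_nv_n$.
This is a stay.
\item If $j_{n+1}=j_n+1$, then $\sigma_n(x_{n+1})=x_na_n$, so $P_n\cup\{a_n\}\subseteq\sigma_n(P_{n+1})$.
With $v_n=\sigma_n(a_{n+1})$, this is a shift.
\end{itemize}
We have obtained a scan satisfying \eqref{eq:step}.
The left-hand side of \eqref{eq:telescope} is a prefix of $\sigma_{[0,n+1)}(\alpha_{n+1})=\alpha$, so it remains to see that infinitely many $v_n$ are non-empty.
This is clear if there are infinitely many shifts.
Otherwise $j_n$ is eventually equal to a constant $j$.
Then $\ell_n=j$ for all large $n$, and hence $k_m=j$ for infinitely many $m$.
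For every large such $m$, the word $a_mv_m=\sigma_m(\alpha_{m+1}(j))$ has length at least two, so $v_m\ne\varepsilon$.
\end{proof}

\section{Equivalence of substitutions modulo a semigroup}
\label{sec:equivalence}

This section only serves to give a finite input alphabet when the set of substitutions is infinite.
We recall the equivalence of \cite{bkv}.
Factorise $w\in\Sigma^+$ as $c_1t_1\cdots c_rt_r$, where the displayed letters $c_i$ are the first occurrences of the distinct letters of $w$, and let $\seg(w)$ be the function
\[
g\in G\;\longmapsto\;\big((c_1,g(t_1)),\ldots,(c_r,g(t_r))\big).
\]
The \emph{class} $[\sigma]$ of a substitution is the table $(\seg(\sigma(b)))_{b\in\Sigma}$, and $\Xi_L$ is the finite set of all classes.
For the presentation of Lem.~\ref{lem:presentation}(b), this is the set denoted by $\Xi_L$ in \cite{bkv}.

We can list $\Xi_L$ effectively.
Indeed, $\seg(wb)$ is obtained from $\seg(w)$ by multiplying $g(t_r)$ on the right by $g(b)$ if $b$ is among the $c_i$, and by appending $(b,1_M)$ otherwise.
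A finite search starting from the letters thus finds all values of $\seg$, and a class is any choice of one value for each letter.

\begin{lemma}
\label{lem:class}
From $[\sigma]$ and $g\in G$ we can compute $g\sigma$, as well as the set of tuples $(P,a,g(v),P',a')$ arising from the moves $(P,a)\move{\sigma}{v}(P',a')$ of either given kind.
\end{lemma}
\begin{proof}
For a letter $b$, write $\sigma(b)=ct$ with $c\in\Sigma$.
From $\seg(\sigma(b))$ we read off $c=c_1$ and $g(t)=g(t_1)g(c_2)g(t_2)\cdots g(c_r)g(t_r)$.
This gives $g\sigma(b)=g(c)g(t)$.
It also lets us test the inclusions in Def.~\ref{def:scan}, since $\sigma(b)$ is a letter exactly when $g(t)=1_M$.
Finally, take $b=a'$.
A stay requires $c=a$ and has $g(v)=g(t)$, whereas a shift has $g(v)=g(c)g(t)$.
\end{proof}

\section{\texorpdfstring{$S$-adic words in a given language}{S-adic words in a given language}}
\label{sec:main}

The automaton we seek guesses a scan and runs $\Ccal$ on its output.

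\begin{theorem}[Main Result for Directed Words]
\label{thm:directed}
For every $\omega$-regular $L\subseteq\Sigma^\omega$, we can compute an automaton $\Bcal$ over $\Xi_L$ with the following property.
For every sequence $s=(\sigma_n)_{n\in\nat}$ over $S(\Sigma)$, $\Bcal$ accepts $([\sigma_n])_{n\in\nat}$ if and only if $s$ directs a word of $L$.
\end{theorem}
\begin{proof}
The states of $\Bcal$ are the tuples $(g,P,a,q)\in G\times2^\Sigma\times\Sigma\times Q$.
The initial ones are the tuples $(h,\emptyset,a,q)$ such that $\Ccal$ can reach $q$ from an initial state by one transition labelled $h(a)$.
For each move $(P,a)\move{\sigma}{v}(P',a')$, each $g\in G$, and each transition $(q,g(v),f,q')$ of $\Ccal$, the automaton $\Bcal$ has a transition
\[
(g,P,a,q)\xrightarrow{\;[\sigma]\;}(g\sigma,P',a',q')\qquad\text{with mark } f.
\]
By Lem.~\ref{lem:class}, the transitions contributed by $\sigma$ depend only on $[\sigma]$, and can be computed from it.

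In any run on $([\sigma_n])_{n\in\nat}$, the first component after $n$ steps is $h\sigma_{[0,n)}$.
An accepting run of $\Bcal$ therefore amounts to a scan of $s$ together with an accepting run of $\Ccal$ on
\[
h(a_0),\ h(v_0),\ h(\sigma_0(v_1)),\ h(\sigma_0\sigma_1(v_2)),\ \ldots.
\]
By \eqref{eq:blocks}, such a pair exists if and only if some scan of $s$ has an infinite output belonging to $L$.
By Thm.~\ref{thm:scan}, this means that $s$ directs a word of $L$.
\end{proof}

Forbidding shifts gives the second result.

\begin{theorem}[Main Result for Generated Words]
\label{thm:generated}
For every $\omega$-regular $L\subseteq\Sigma^\omega$, we can compute an automaton over $\Xi_L\times\Sigma$ that accepts $([\sigma_n],b_n)_{n\in\nat}$ if and only if $(\sigma_n,b_n)_{n\in\nat}$ is congenial and generates a word of $L$.
\end{theorem}
\begin{proof}
On reading $([\sigma],b)$, allow only those transitions of $\Bcal$ that come from a stay of the form $(\emptyset,a)\move{\sigma}{v}(\emptyset,b)$.
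A scan made of such moves has $a_{n+1}=b_n$, and exists precisely when the sequence is congenial; its letter $a_0$ is the first letter of $\sigma_0(b_0)$.
It satisfies \eqref{eq:step} with every $x_n$ empty, so by \eqref{eq:telescope} its output is the limit of $\sigma_0\cdots\sigma_n(b_n)$.
We conclude by \eqref{eq:blocks} as before.
\end{proof}

When $S$ is finite, the automaton can read the substitutions themselves, and Sec.~\ref{sec:equivalence} is not needed.

\begin{corollary}
\label{cor:finite}
Given a finite $S\subseteq S(\Sigma)$ and an automaton $\Acal$ with $k$ states over $d=|\Sigma|$ letters, we can compute an automaton with at most $kd\,2^{d(2k^2+1)}$ states that accepts $s\in S^\omega$ if and only if $s$ directs a word accepted by $\Acal$.
\end{corollary}
\begin{proof}
Use the presentation of Lem.~\ref{lem:presentation}(a), and label the transitions of $\Bcal$ by $\sigma\in S$ instead of $[\sigma]$.
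There are $(4^{k^2})^d\cdot2^d\cdot d\cdot k$ states.
\end{proof}

Families of $S$-adic words are often defined by an $\omega$-regular constraint on the directive sequence.
Such a constraint can be imposed by intersection.

\begin{corollary}
\label{cor:pspace}
Given a finite $S\subseteq S(\Sigma)$, an automaton $\Acal$ over $\Sigma$, and an automaton $\Rcal$ over $S$, we can decide in polynomial space whether some sequence accepted by $\Rcal$ directs a word accepted by $\Acal$.
\end{corollary}
\begin{proof}
A state of the automaton $\Bcal$ of Cor.~\ref{cor:finite} takes $O(dk^2)$ bits, and its initial states and transitions can be recognised in polynomial time.
In the product of $\Bcal$ and $\Rcal$, guess one step at a time a path from an initial state to a cycle on which both automata see the mark~$1$.
This takes nondeterministic polynomial space, and hence polynomial space by Savitch's theorem \cite{savitch}.
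\end{proof}

As an illustration, for $i\in\{0,1\}$ let $\lambda_i$ and $\rho_i$ fix the letter $i$ and send the other letter $j$ to $ij$ and $ji$, respectively.
A binary word is Sturmian if and only if it is directed by a sequence over $\{\lambda_0,\rho_0,\lambda_1,\rho_1\}$ in which both indices occur infinitely often (see \cite{arnoux}, and \cite{beaur} for this formulation).
This constraint is $\omega$-regular, so polynomial space suffices to decide whether a given B\"uchi automaton accepts a Sturmian word.

\end{document}
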